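\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{Thm}{Theorem}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathscr M}

\title[The largest finite irreducible matrix semigroups]{On the classification of the largest finite irreducible matrix semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"utzenberger bounded the order of a finite irreducible semigroup of rational matrices in terms of its degree $n$. Kiefer and Ryzhikov recently placed the maximum between $3^{\lfloor n^2/4\rfloor}$ and $3^{n^2}$. We find, for all large $n$, the exact maximum and every semigroup attaining it. Up to conjugacy and transposition, such a semigroup consists of all integer matrices that map a product of a cross-polytope and a cube into itself. The classification extends to completely reducible semigroups and to every cyclotomic field. It is the semigroup counterpart of the theorem of Feit and Friedland on the largest finite subgroups of $GL_n(\Q)$, but it does not depend on the classification of finite simple groups.
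\end{abstract}
\maketitle

\section{Introduction and preliminaries}

The theorem of Clifford, Munn and Ponizovski{\u\i}, in the form given by Ganyushkin, Mazorchuk and Steinberg~\cite{GMS}, builds each irreducible representation of a finite semigroup from an irreducible representation of one maximal subgroup. It leaves open how large the image can be in a given degree $n$, and what the largest images are. For groups this question goes back to Minkowski~\cite{Minkowski} and Schur~\cite{Schur}. Over $\Q$ the maximum for large $n$ is $2^nn!$, the order of the group of signed permutation matrices. This was shown by Feit (unpublished) and Friedland~\cite{Friedland}, using the classification of finite simple groups. For irreducible semigroups over $\Q$, a trace argument of Sch\"utzenberger~\cite{Schutz} gives the bound $(2n+1)^{n^2}$. Kiefer and Ryzhikov~\cite{KR} lowered it to $3^{n^2}$ and proved the lower bound $3^{\lfloor n^2/4\rfloor}$. Steinberg~\cite{Steinberg} then gave a short proof of their upper bound.

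We answer both parts of the question in all sufficiently large degrees. Fix a number field $K$. Let $\mu$ be its group of roots of unity, and put
\[T=\mu\cup\{0\},\qquad w=|\mu|,\qquad t=|T|=w+1\geq 3.\]
Matrices act on the right of the space $V=K^n$ of rows and on the left of the space $V^*$ of columns. For $a+b=n$, define
\begin{align*}
R_{a,b}&=\{x\in T^a\mid x \text{ has at most one non-zero entry}\}\times T^b,\\
\M_{a,b}&=\{X\in M_n(K)\mid R_{a,b}X\subseteq R_{a,b}\}.
\end{align*}
The monoid $\M_{a,b}$ has its entries in $T$. It contains all matrix units, so it is absolutely irreducible.

It is easily counted, because $T+T\nsubseteq T$. Each of the last $b$ columns of $X\in\M_{a,b}$ either is supported in the first $a$ positions or has a single non-zero entry. In the submatrix formed by the first $a$ columns, either the last $b$ rows vanish and every other row has at most one non-zero entry, or there is a single non-zero entry. These conditions are also sufficient. Hence the largest order of such a monoid is
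\[f(n)=\max_{a+b=n}\bigl((wa+1)^a+wab\bigr)\bigl(t^a+wb\bigr)^b.\]
The maximum occurs at $a-b=\log_t n+O(1)$, and
\[f(n)=t^{n^2/4}(wn/2)^{n/2}n^{O(\log n)}.\]

Our main result, Theorem~\ref{main}, applies when $K$ is cyclotomic (for instance $K=\Q$) and $n$ is large. It says that a finite completely reducible subsemigroup of $M_n(K)$ has at most $f(n)$ elements. Moreover, if its order is close to $f(n)$, then it lies in some $\M_{a,b}$, up to conjugacy and transposition. We do not compute how large $n$ must be. As for groups, there are exceptions in small degree.

The proof has two parts. Section~2 uses the apex of~\cite{GMS} and the reverse Minkowski theorem of~\cite{RS} to show that a largest semigroup contains an idempotent of rank one. Section~3 recovers the set $R_{a,b}$ from the orbit of a row of that idempotent, first approximately and then exactly.

We now fix notation and state the results that we quote. For a subspace $U$ of $V$, write $U^\perp\subseteq V^*$ for its annihilator. If $R\subseteq V$ and $C\subseteq V^*$, then $R/U$ is the image of $R$ in $V/U$, and $C_U$ is the set of restrictions $c|_U$ with $c\in C$. All implied constants may depend on $K$.

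Logarithms and the Shannon entropy $H$ are taken to base $t$. Random variables take finitely many values. We use that entropy is subadditive and concave, and that a random variable $A$ takes some value with probability at least $t^{-H(A)}$.

\begin{Fact}[{\cite[Fact~3 and Theorem~5]{GMS}}]\label{apex}
A finite irreducible submonoid $S$ of $M_n(K)$ contains an idempotent $e\neq 0$ such that $eSe\subseteq G\cup\{0\}$, where $G$ is the maximal subgroup at $e$.
\end{Fact}

Indeed, one may take any idempotent in the apex of $V$. Next, let $g_K(d)$ be the largest order of a finite subgroup of $GL_d(K)$, and put $\kappa=[K:\Q]$.

\begin{Fact}[{\cite[Chapter~IX]{Newman}}]\label{groups}
The order of a finite subgroup of $GL_d(\Q)$ divides $(2d)!$. Consequently, $g_K(d)\leq(2\kappa d)!$ and $(1+g_K(d))^{1/d^2}\to1$ as $d\to\infty$.
\end{Fact}

The determinant of a Euclidean lattice is its covolume in its own span. The zero lattice has determinant $1$.

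\begin{Fact}[Regev and Stephens-Davidowitz {\cite[Theorem~1.2]{RS}}]\label{reverse}
Let $L\subset\mathbb R^n$ be a lattice all of whose sublattices have determinant at least $1$. Then $\sum_{y\in L}\exp(-\pi s^2\|y\|^2)\leq 3/2$ for $s=10(\ln n+2)$.
\end{Fact}

\section{Reduction to an Apex of Rank One}

Suppose that a random row and an independent random column have few possible products. Our first lemma says that, up to a small amount of information, they lie in a subspace and in its annihilator. It is an entropic relative of Lovett's theorem on monochromatic rectangles in matrices of low rank~\cite{Lovett}. The choice of Euclidean structure in the proof plays the role of the factorization used in~\cite{Rothvoss}.

\begin{Lemma}\label{split}
Let $\Omega\subset K$ be finite. Let $A\in V$ and $B\in V^*$ be independent random variables with $AB\in\Omega$. Then some subspace $U$ of $V$ satisfies
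\[H(A\bmod U)+H(B|_U)=O\bigl(\sqrt n\,\log^2(n+2)\bigr),\]
where the constant depends only on $K$ and $\Omega$.
\end{Lemma}
\begin{proof}
Suppose first that $K=\Q$ and $\Omega\subset\Z$. Replace $V$ by the span of the values of $A$, and then factor out the common kernel of the values of $B$. We may thus assume that these values span $V$ and $V^*$, respectively. The values of $A$ generate a lattice $L$, and $B$ lies in the dual lattice.

The matrices $\E[A^\top A]$ and $\E[BB^\top]$ are positive definite. After a real change of basis, they both equal the same diagonal matrix $\mathrm{diag}(\sigma_1,\ldots,\sigma_n)$. By independence, $\sum\sigma_i^2=\E(AB)^2=O(1)$. Therefore
\[\E\|A\|^2=\E\|B\|^2=\sum\sigma_i=O(\sqrt n).\]

Choose a sublattice $L_0$ of $L$, of any rank, with least determinant. It is primitive. Let $U$ be its span. The orthogonal projection of $A$ along $U$ lies in the quotient lattice $L/L_0$, and the orthogonal projection of $B$ onto $U$ lies in $L_0^*$. A primitive sublattice of $L/L_0$ or of $L_0^*$ has determinant $\det L'/\det L_0$ for some sublattice $L'$ of $L$, with $L'\supseteq L_0$ or $L'\subseteq L_0$, respectively. So Fact~\ref{reverse} applies to both lattices.

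Let $Z$ be a random point of either lattice. Gibbs' inequality, applied to the distribution proportional to $\exp(-\pi s^2\|y\|^2)$, gives
\[H(Z)\ln t\leq \pi s^2\,\E\|Z\|^2+\ln(3/2).\]
The two projections determine $A\bmod U$ and $B|_U$, and the assertion follows.

In general, take a $\Q$-basis $\omega_1,\ldots,\omega_\kappa$ of $K$ and a positive integer $N$ with $N\Tr(\omega_i\Omega)\subset\Z$ for all $i$. Let $I$ be an independent uniform index. Apply the first case to the vector $\omega_IA$ and the $\Q$-linear functional $v\mapsto N\Tr(vB)$. This gives a $\Q$-subspace $U'$. Put $U=\{v\mid Kv\subseteq U'\}$. Then
\[H(A\bmod U)\leq\sum_iH(\omega_iA\bmod U')\leq\kappa H(\omega_IA\bmod U'),\]
and $B|_U$ is determined by the restriction of $v\mapsto\Tr(vB)$ to $U'$.
\end{proof}

For subspaces $U',U$ of $V$, put
\[\mathfrak n(U',U)=\{Z\in M_n(K)\mid U'Z=0,\ VZ\subseteq U\}.\]
Let $X$ be a uniform random element of a finite set $S$ of matrices, and let $(r_i)$ and $(c_j)$ be bases of $V$ and $V^*$. The coset of $X$ modulo $\mathfrak n(U,U)$ is determined by the vectors $r_iX\bmod U$ and the restrictions $Xc_j|_U$. Hence some coset $\mathfrak c$ of $\mathfrak n(U,U)$ satisfies
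\begin{equation}\label{concentrate}
\log|S|\leq\log|S\cap\mathfrak c|+\sum_{i=1}^nH(r_iX\bmod U)+\sum_{j=1}^nH(Xc_j|_U).
\end{equation}

For the rest of this section, $S$ is a finite irreducible submonoid of $M_n(K)$, and $e$ and $G$ are as in Fact~\ref{apex}. Put $W=Ve$ and $\rho=\dim W$. The monoid $eSe$ acts faithfully on $W$.

For $1\leq d\leq\rho$, let $\nu(d)$ be the largest size of a subset of $eSe$ whose members all agree on one subspace of codimension $d$ in $W$, or all agree modulo one subspace of dimension $d$. Put
\[\beta(S)=\max_d\nu(d)^{1/d^2}.\]
The next lemma is a relative version of the block-by-block count of Kiefer and Ryzhikov~\cite{KR}.

\begin{Lemma}\label{cosets}
With this notation:
\begin{enumerate}
\item $\nu(d)\leq g_K(d)$ for $d<\rho$, and $\nu(\rho)\leq1+g_K(\rho)$;
\item a coset of $\mathfrak n(U',U)$ contains at most $\beta(S)^{\codim U'\cdot\dim U}$ elements of $S$. In particular, $|S|\leq\beta(S)^{n^2}$.
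\end{enumerate}
\end{Lemma}
\begin{proof}
The bound on $\nu(\rho)$ is clear. Let $d<\rho$, and let $Y$ be a set as in the definition of $\nu(d)$, with subspace $W'$ and with $|Y|>1$. Differences of members of $Y$ are singular on $W$, so $Y\subseteq G$. Fix $g\in Y$. Then $Yg^{-1}$ lies in the subgroup acting trivially on $W'$, or $g^{-1}Y$ lies in the subgroup acting trivially on $W/W'$. A unipotent matrix of finite order is trivial. So these subgroups act faithfully on $W/W'$ and on $W'$, respectively, which proves (1).

For (2), irreducibility lets us choose $s_1,s_2,\ldots$ and $u_1,u_2,\ldots$ in $S$ so that the spaces
\[V_i=U'+Ws_1+\cdots+Ws_i,\qquad U_j=U\cap\ker(u_1e)\cap\cdots\cap\ker(u_je)\]
increase strictly to $V$ and decrease strictly to $0$, respectively. Put $d_i=\dim V_i/V_{i-1}$ and $d_j'=\dim U_{j-1}/U_j$. An element $X\in S$ of the given coset is determined by the blocks $es_iXu_je\in eSe$. Order them lexicographically.

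Suppose that two such elements have the same blocks before position $(i,j)$. Their difference $Z$ satisfies $V_{i-1}Z=0$ and $Ws_iZ\subseteq U_{j-1}$. Thus their blocks at $(i,j)$ agree on $\{v\in W\mid vs_i\in V_{i-1}\}$, which has codimension $d_i$. They also agree modulo $U_{j-1}u_je$, which has dimension $d_j'$. This leaves at most $\nu(\min(d_i,d_j'))\leq\beta(S)^{d_id_j'}$ choices for the block. Now multiply over $i$ and $j$.
\end{proof}

\begin{Prop}\label{asymptotic}
We have $|S|\leq\max(2,\beta(S))^{n^2/4}\exp\bigl(O(n^{3/2}\log^2(n+2))\bigr)$.
\end{Prop}
\begin{proof}
By Fact~\ref{groups}, there is $D$, depending only on $K$, with $(1+g_K(d))^{1/d^2}\leq2^{1/4}$ for $d>D$. If $\nu(d)=1$ whenever $d\leq\min(D,\rho)$, then Lemma~\ref{cosets} gives $|S|\leq2^{n^2/4}$. So we may assume that two distinct elements of $eSe$ have a difference $\tau$ of rank at most $D$. We use $\tau$ to find a matrix coefficient with boundedly many values.

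Let $\mathscr O$ be the ring of integers of $K$, with $\Z$-basis $\omega_1,\ldots,\omega_\kappa$. Let $L$ be a finitely generated $\mathscr OG$-submodule spanning $W$. Choose coordinates on $W$, and give $W\otimes_\Q\mathbb R$ the $G$-invariant Euclidean norm
\[\|v\|^2=\sum_{g\in G}\ \sum_{\sigma\colon K\to\mathbb C}\ \sum_{i}|\sigma((vg)_i)|^2.\]
Then $\tau$ has operator norm at most $2$, and multiplication by $\omega_i$ has operator norm at most $\max_\sigma|\sigma(\omega_i)|$.

The lattice $L'=L\cap W\tau$ has rank at most $\kappa D$. Apply Minkowski's convex body theorem to $L'$ and to its dual. We obtain a non-zero $r\in L'$ and a non-zero homomorphism $\varphi\colon L'\to\Z$ with $\|r\|\,\|\varphi\|\leq\kappa D$. Define a non-zero $c\in V^*$ by $\Tr(vc)=\varphi(v\tau)$. For $X\in S$ we have
\[\Tr(\omega_i\,rXc)=\varphi\bigl(\omega_i\,r(eXe)\tau\bigr),\]
and this is an integer of absolute value $O(1)$. Hence $rSc$ lies in a finite set $\Omega$ depending only on $K$.

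By irreducibility, there are bases $(r_i)$ in $rS$ and $(c_j)$ in $Sc$. Let $X,X'\in S$ and $I,J\in\{1,\ldots,n\}$ be independent and uniform. Apply Lemma~\ref{split} to $A=r_IX$ and $B=X'c_J$. For the resulting $U$, concavity bounds the two sums in \eqref{concentrate} by $O(n^{3/2}\log^2(n+2))$. Lemma~\ref{cosets} gives $|S\cap\mathfrak c|\leq\beta(S)^{n^2/4}$, as required.
\end{proof}

Consider the following condition on $K$:
\begin{equation}\label{star}
1+g_K(d)<t^{d^2}\qquad\text{for all } d\geq2.
\end{equation}
We verify it for cyclotomic fields by the usual Sylow argument of Minkowski and Schur.

\begin{Lemma}\label{cyclotomic}
Every cyclotomic field, including $\Q$, satisfies \eqref{star}.
\end{Lemma}
\begin{proof}
Here $K=\Q(\mu)$ and $w$ is even. A finite $p$-subgroup of $GL_d(K)$ is monomial over $\mathbb C$, so it has an abelian subgroup $A$ of index dividing $d!$. The $K$-span of $A$ is a product of fields whose degrees $m_i$ over $K$ sum to at most $d$. Let $p^{j_i}$ be the order of the cyclic image of $A$ in the $i$th field.

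Suppose that $p\mid w$, and let $w_p$ be the $p$-part of $w$. Then $p^{j_i}\leq w_pm_i\leq w_p^{m_i}$, and so $|A|\leq w_p^d$. Suppose instead that $p\nmid w$. Then $j_i(p-1)\leq m_i$. Hence $|A|\leq p^{d/(p-1)}\leq3^{d/2}$, and $A$ is trivial unless $p\leq d+1$.

There are at most $d/2$ odd primes up to $d+1$. For $d\geq2$ we conclude that
\[g_K(d)\leq d!\,w^d\,3^{d^2/4}\leq w^d\,6^{d(d-1)/2}.\]
Therefore $1+g_K(d)<t^d3^{d(d-1)}\leq t^{d^2}$.
\end{proof}

\begin{Cor}\label{rankone}
If $K$ satisfies \eqref{star}, $n$ is large and $|S|\geq t^{n^2/4}$, then $\rho=1$.
\end{Cor}
\begin{proof}
Suppose that $\rho\geq2$. Since $g_K(1)=w$, Lemma~\ref{cosets} bounds $\beta(S)$ by the maximum of $w$ and the numbers $(1+g_K(d))^{1/d^2}$ with $d\geq2$. By \eqref{star} and Fact~\ref{groups}, this is a constant less than $t$. Proposition~\ref{asymptotic} now gives $|S|<t^{n^2/4}$ for large $n$.
\end{proof}

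\section{Structure and Classification of the Largest Semigroups}

An apex of rank one supplies the following structure. From now on it replaces irreducibility.

\begin{Def}[Frame]
A frame for a semigroup $S\subseteq M_n(K)$ is a pair of spanning sets $R\subseteq V$ and $C\subseteq V^*$, closed under multiplication by $T$, such that $RS\subseteq R$, $SC\subseteq C$ and $RC\subseteq T$.
\end{Def}

Transposition exchanges the roles of $R$ and $C$, so each statement about frames has a dual. On an affine subspace of $V$ of dimension $k$, some $k$ elements of $C$ serve as coordinates. This gives the \emph{cube bound}: an affine subspace of dimension $k$ contains at most $t^k$ points of $R$, and dually for $C$. It uses only that $R$ and $C$ span and that $RC\subseteq T$. In particular, $R$, $C$ and $S$ are finite.

Pairs of spanning sets with products in $\{0,1\}$ were studied by Kupavskii and Weltge~\cite{KW}, who bounded $|R||C|$ sharply. Our task is to bound the number of matrices preserving a pair. We begin with two lemmas on affine functions that take values in $T$ on much of a cube. The first is an elementary analogue of the theorem of Friedgut, Kalai and Naor~\cite{FKN}. The second uses disjoint bases to bound a concentration probability, in the spirit of Hal\'asz~\cite{Halasz}.

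\begin{Lemma}\label{dictator}
Suppose that a non-constant affine function on $K^k$ takes values in $T$ at more than $(1-t^{-2})t^k$ points of $T^k$. Then it is $x\mapsto\lambda x_j$ for some $j$ and some $\lambda\in\mu$.
\end{Lemma}
\begin{proof}
No non-empty finite subset of $K$ is invariant under a non-zero translation. So $|\lambda T+\lambda'T|>t$ whenever $\lambda,\lambda'\neq0$. If two variables had non-zero coefficients, then every choice of the other variables would give a value outside $T$, contrary to hypothesis. Hence the function is $\lambda_0+\lambda x_j$, and $\lambda_0+\lambda T=T$. Summing over $T$ gives $\lambda_0=0$, and then $\lambda\in\mu$.
\end{proof}

The \emph{distance} between subspaces $U$ and $U'$ is $\dim\bigl((U+U')/(U\cap U')\bigr)$. This is a metric, and it is preserved by taking annihilators.

\begin{Lemma}\label{sparse}
Let $(R,C)$ be a frame and $U$ a subspace of dimension $k$. Suppose that a coset of $U$ contains exactly $t^{k-\delta}$ points of $R$. Then there is a subspace $U'$ at distance $O(\delta)$ from $U$ such that $|C_{U'}|\leq wk+1$ and $U'^\perp$ is spanned by elements of $C-C$.
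\end{Lemma}
\begin{proof}
Use $k$ elements of $C$ as coordinates $x_1,\ldots,x_k$ on the coset. The points of $R$ in it form a subset $F$ of $T^k$. Each $c\in C$ is an affine function of the coordinates, with linear part $c|_U$.

Take $s\geq0$ maximal with the following property. There are $\phi_1,\ldots,\phi_s\in C$ and disjoint $s$-sets $P,P'$ of coordinates such that the coefficients of the $\phi_i$ on $P$ and on $P'$ form invertible matrices $M$ and $M'$. We claim that $s=O(\delta)$.

Let $E$ be the number of solutions of $z_1-z_2=z_3-z_4$ in $T$. As $T$ is not invariant under a non-zero translation, $E<t^3$. By the Cauchy--Schwarz inequality, the equation $(x-x')M=(y'-y)M'$ has at most $E^s$ solutions with $x,x',y,y'\in T^s$. By the same inequality, $xM+yM'$ lies in a given translate of $T^s$ for at most $(tE)^{s/2}$ pairs $x,y\in T^s$. Fixing the coordinates outside $P\cup P'$, we obtain $|F|\leq t^k(E/t^3)^{s/2}$. This proves the claim.

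Let $c\in C$. Subtract from $c|_U$ a combination of the $\phi_i|_U$ to clear its coefficients on $P$. Separately, do the same for $P'$. If both remainders had two non-zero coefficients outside $P\cup P'$, then we could adjoin $c$ to the $\phi_i$ and enlarge $P$ and $P'$ by distinct coordinates. This contradicts maximality. So $c|_U$ is a combination of the $\phi_i|_U$, the coordinates in $P\cup P'$, and at most one further term $\lambda x_j$.

The $\phi_i$ and the coordinates in $P\cup P'$ are all constant on some $F_0\subseteq F$ with $|F_0|\geq t^{k-\delta-3s}$. Let $P''$ be the set of coordinates that take fewer than $t$ values on $F_0$. Since $|F_0|\leq t^k(1-1/t)^{|P''|}$, we have $|P''|=O(\delta)$. If the coordinate $x_j$ above is not in $P''$, then $c$ maps $F_0$ onto a translate of $\lambda T$, and Lemma~\ref{dictator} gives $\lambda\in T$.

Let $U_0\subseteq U$ be the common kernel of the $\phi_i$ and the coordinates in $P''$. We have shown that $\dim U/U_0=O(\delta)$ and $|C_{U_0}|\leq wk+1$. Finally, let $U'$ be the common kernel in $V$ of all $c-c'$ with $c,c'\in C$ and $c|_{U_0}=c'|_{U_0}$. Then $U'\supseteq U_0$ and $|C_{U'}|=|C_{U_0}|$. The set $C_{U'}$ spans the dual of $U'$ and is closed under $T$, so it has at least $w\dim U'+1$ elements. Thus $\dim U'\leq k$, and the bound on the distance follows.
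\end{proof}

Call $S\subseteq M_n(K)$ \emph{near-extremal} if $|S|\geq\bigl(1-\frac1{2t^2}\bigr)f(n)$. In that case
\begin{equation}\label{lower}
|S|\geq\Bigl(1-\frac1{2t^2}\Bigr)(wa+1)^at^{ab}\qquad\text{whenever } a+b=n,
\end{equation}
and so $|S|\geq t^{n^2/4}$ for large $n$.

In the next three statements, $n$ is large and $S$ is near-extremal with a frame $(R,C)$. We write $\ell=\log n$. All asymptotic estimates are uniform in $S$.

\begin{Lemma}\label{coarse}
There are subspaces $U_0\subseteq U_1$ with $\dim U_1/U_0=O(\ell)$ such that, for $p=\codim U_1$ and $q=\dim U_0$:
\begin{enumerate}
\item $p$ and $q$ are $n/2+O(\sqrt{n\ell})$;
\item $|R|\geq t^{q-O(\ell)}$ and $|C|\geq t^{p-O(\ell)}$;
\item $|R/U_1|\leq wp+O(\ell)$ and $|C_{U_0}|\leq wq+O(\ell)$;
\item $|R/U_0|$ and $|C_{U_1}|$ are at most $n^{O(1)}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose bases $(r_i)$ in $R$ and $(c_j)$ in $C$. With probability $1/2$, let $A$ be uniform on $R$. Otherwise let $A=r_IX$, with $I$ and $X\in S$ independent and uniform. Define $B\in C$ dually, independently of $A$. Choose a subspace $Y$ that minimizes
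\[h=H(A\bmod Y)+H(B|_Y).\]
Put $y=\dim Y$ and $\eta=n-\log(|R||C|)$. We shall show that $h=O(\ell)$.

In a given coset of $\mathfrak n(Y,Y)$, an element $X\in S$ is determined by $n-y$ of the rows $r_iX$. It is also determined by $y$ of the columns $Xc_j$. So the coset contains at most
\[\min(|R|^{n-y},|C|^y)\leq(|R||C|)^{y(n-y)/n}\]
elements of $S$. By \eqref{concentrate} and concavity,
\begin{equation}\label{balance}
\frac{n^2}4\leq\log|S|\leq\frac{y(n-y)}n(n-\eta)+2nh.
\end{equation}
Hence $\eta\leq8h$.

Let the largest intersections of $R$ with a coset of $Y$, and of $C$ with a coset of $Y^\perp$, have sizes $t^{y-\delta_1}$ and $t^{n-y-\delta_2}$. The cube bound gives $\delta_1,\delta_2\geq0$. Concavity, now applied to the uniform parts of $A$ and $B$, gives
\begin{equation}\label{deficits}
0\leq\delta_1+\delta_2\leq\eta+2h\leq10h.
\end{equation}

Lemma~\ref{sparse} and its dual yield subspaces $U'$ and $U''$ at distance $O(h)$ from $Y$ with
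\[|C_{U'}|\leq wy+1,\qquad |R/U''|\leq w(n-y)+1.\]
Moreover, $U'^\perp$ is spanned by elements of $C-C$, and $U''$ by elements of $R-R$. Put $U_0=U'\cap U''$ and $U_1=U'+U''$. Then $\dim U_1/U_0=O(h)$.

Choose a representative in $R$ for each element of $R/U_1$, and let $A'$ be $A$ minus the representative of its class. Define $B'$ dually, using $C_{U_0}$. Then $A'$ and $B'$ give independent random elements of $U_1/U_0$ and of its dual, with product in $T+T+T+T$. Apply Lemma~\ref{split} to them, and let $Y'$ be the resulting subspace between $U_0$ and $U_1$.

Now $A\bmod Y'$ is determined by $A\bmod U_1$ and $A'\bmod Y'$, and dually for $B$. Minimality of $h$ therefore gives
\[h\leq2\log(wn+1)+O\bigl(\sqrt h\,\log^2(h+2)\bigr).\]
So $h=O(\ell)$. Assertions (1)--(3) follow from \eqref{balance}, \eqref{deficits} and the choice of $U'$ and $U''$.

For (4), note that $U_0$ is cut out in $U''$ by $O(\ell)$ elements of $C-C$. Each of them takes at most $t^2$ values on $R$. Hence $|R/U_0|\leq|R/U''|\,t^{O(\ell)}=n^{O(1)}$. The bound on $|C_{U_1}|$ is dual.
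\end{proof}

We next show that one of the two sets in the frame is almost a full cube.

\begin{Lemma}\label{cube}
After transposing $S$ if necessary, there is a subspace $U$ with the following properties. Write $b=\dim U$, $a=n-b$ and $C'=C\cap U^\perp$. For $X\in S$, let $\overline X\colon V\to V/U$ be the induced map.
\begin{enumerate}
\item Both $a$ and $b$ are $n/2+o(n)$, and $|C'|=(1-o(1))t^a$.
\item $|C\setminus C'|\leq\varepsilon|C|$, where $\varepsilon=O(\ell/\sqrt n)$.
\item $U$ has a subspace $U_2$ of codimension $O(\ell)$ with $|C_{U_2}|=O(n)$.
\item There is a family of $n^{O(\ell)}$ subspaces of $U$, each of codimension $O(\ell)$ in $U$, such that every $\overline X$ vanishes on one of them.
\item If $r_1,\ldots,r_a\in R$ form a basis modulo $U$, then the values $r_i\overline X$ determine $\overline X$ up to $n^{O(\ell)}$ possibilities.
\end{enumerate}
\end{Lemma}
\begin{proof}
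We keep the notation of Lemma~\ref{coarse}. A \emph{row fibre} is a non-empty intersection of $R$ with a coset of $U_0$. A \emph{column fibre} is a non-empty intersection of $C$ with a coset of $U_1^\perp$. There are at most $N=n^{O(1)}$ fibres of each kind.

Call a fibre \emph{large} if it contains at least the fraction $1/(nN)$ of $R$ or of $C$, as appropriate. The remaining fibres together contain at most the fraction $1/n$. Large row and column fibres have at least $t^{q-O(\ell)}$ and $t^{p-O(\ell)}$ elements, respectively.

Say that a class $\alpha\in R/U_1$ is \emph{free} on a column fibre $F$ if $rF=T$ for $r\in R\cap\alpha$. Two choices of $r$ differ by a constant on $F$, so the choice does not matter. If $\alpha$ is free, then that constant translates $T$ to itself and must vanish. Thus
\begin{equation}\label{free}
\text{if $\alpha$ is free on $F$, then each $c\in F$ is constant on $R\cap\alpha$.}
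\end{equation}

A basis of $V/U_1$ taken from $R$ embeds $F$ in $T^p$. If $F$ is large, then all but $O(\ell)$ of these coordinates take $t$ values on $F$. By Lemma~\ref{coarse}(3), all but $O(\ell)$ elements of $R/U_1$ are $\mu$-multiples of the basis vectors. Hence all but $O(\ell)$ classes are free on a given large column fibre. The dual definition and statements apply to $\gamma\in C_{U_0}$ and row fibres.

\emph{Construction of $U$.} Let $\mathscr I\subseteq R/U_1$ and $\mathscr J\subseteq C_{U_0}$ consist of the classes containing a large fibre. Choose one large fibre in each such class. Let $\alpha\in\mathscr I$ and $\gamma\in\mathscr J$. By \eqref{free}, they cannot each be free on the fibre chosen for the other. Counting pairs gives
\[|\mathscr I||\mathscr J|\leq O(\ell)(|\mathscr I|+|\mathscr J|).\]
After transposing, we may therefore assume that $|\mathscr J|=O(\ell)$. Let $U_2\subseteq U_0$ be the common kernel of $\mathscr J$. Then every large column fibre vanishes on $U_2$, and $\dim U_1/U_2=O(\ell)$.

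Call $\alpha\in R/U_1$ \emph{good} if the large column fibres on which it is not free contain at most $|C|/\sqrt n$ elements altogether. By double counting, only $O(\ell\sqrt n)$ classes are not good. Let $U_3\subseteq U_1$ be spanned by $U_2$ and all differences of two elements of $R$ in the same good class. Only $O(\ell)$ good classes are needed to span $U_3$ over $U_2$. So \eqref{free} shows that $C'=C\cap U_3^\perp$ satisfies (2).

Let $U\supseteq U_3$ be the common kernel of $C'$. Then $C'=C\cap U^\perp$, and $C'$ spans $U^\perp$. By the cube bound, $t^a\geq|C'|\geq t^{p-O(\ell)}$. Also $a\leq\codim U_2=p+O(\ell)$. Consequently $\dim U/U_2=O(\ell)$, which gives (3). We also obtain
\[|a-b|=O(\sqrt{n\ell}),\qquad n^{-O(1)}\leq\theta\leq1,\quad\text{where }\theta=|C'|/t^a.\]

\emph{The size of $R/U$.} The elements of $R$ in a good class have a single image in $V/U$. For any other class, their image $Q$ spans a space of dimension $O(\ell)$. Apply Lemma~\ref{split} in that space to a uniform $A\in Q$ and the restriction of an independent uniform $B\in C'$. We obtain a subspace $Y$ with $H(A\bmod Y)+H(B|_Y)=o(\ell)$.

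The sets $R/U$ and $C'$ span dual spaces of dimension $a$, so the cube bound applies to them. It gives
\[\log|Q|\leq H(A\bmod Y)+\dim Y,\qquad\log|C'|\leq H(B|_Y)+a-\dim Y.\]
Thus $\theta|Q|\leq n^{o(1)}$. Summing over the classes, we find
\begin{equation}\label{quotient}
\theta\,|R/U|\leq\theta\bigl(wp+O(\ell)\bigr)+n^{1/2+o(1)}\leq wa\bigl(\theta+o(1)\bigr).
\end{equation}
In particular, $|R/U|\leq n^{O(1)}$.

\emph{Counting $S$.} The map $\overline X$ sends a large row fibre into $R/U$. It is therefore constant on $t^{q-O(\ell)}$ points of that fibre. By the cube bound, $U_0\cap\ker\overline X$ has codimension $O(\ell)$ in $U_0$. This subspace is the common kernel of the functionals $Xc|_{U_0}\in C_{U_0}$ with $c\in C'$. Hence it is specified by $O(\ell)$ elements of $C_{U_0}$. Intersecting with $U_2$ proves (4).

Each subspace in (4), together with $r_1,\ldots,r_a$ and $O(\ell)$ further elements of $R$, spans $V$. Each further element has $n^{O(1)}$ possible images under $\overline X$. This proves (5).

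Finally, choose $c_1,\ldots,c_b\in C$ restricting to a basis of the dual of $U$. A matrix $X$ is determined by $\overline X$ and the columns $Xc_j$. By (2), (5) and \eqref{quotient},
\[|S|\leq n^{O(\ell)}|R/U|^a|C|^b\leq t^{o(n)}\,\theta^{b-a}\bigl(\theta+o(1)\bigr)^a(wa)^at^{ab}.\]
Here $\theta^{b-a}=t^{o(n)}$. Comparison with \eqref{lower} forces $\theta=1-o(1)$, which completes the proof of (1).
\end{proof}

It remains to remove the error terms.

\begin{Prop}\label{framed}
Either $S$ or its transpose is conjugate to a subsemigroup of some $\M_{a,b}$.
\end{Prop}
\begin{proof}
Take $U$ as in Lemma~\ref{cube}. Choose $r_1,\ldots,r_a\in R$ forming a basis modulo $U$, and $c_1,\ldots,c_b\in C$ restricting to a basis of the dual of $U$. Give $v\in V$ the coordinates $(x,y)\in K^a\oplus K^b$ defined by
\[v\equiv\sum x_ir_i\pmod U,\qquad y_j=vc_j.\]

The set $\widetilde R=\{v\in V\mid vC\subseteq T\}$ is $S$-invariant. The $r_i$ identify $C'$ with a subset of $T^a$ of density $1-o(1)$. So Lemma~\ref{dictator} gives
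\[R\subseteq\widetilde R\subseteq R_{a,b}.\]
It suffices to prove that $\widetilde R=R_{a,b}$.

We now have $|R/U|=wa+1$. Each element of $R$ is congruent modulo $U$ to some $\lambda r_i\in R$, so $U$ is spanned by elements of $R-R$. Only $O(\ell)$ of these are needed to span $U$ over $U_2$. By Lemma~\ref{cube}(3), it follows that $|C_U|\leq n^{O(1)}$.

Put $\Pi=|R_{a,b}|^a=(wa+1)^at^{ab}$. By Lemma~\ref{cube}(2) and the cube bound, $|C|^b\leq t^{ab+O(\ell\sqrt n)}$. Let $\mathscr E\subseteq C^b$ have density $\pi$. By Lemma~\ref{cube}(5),
\begin{equation}\label{event}
\bigl|\{X\in S\mid(Xc_1,\ldots,Xc_b)\in\mathscr E\}\bigr|\leq\pi\,t^{O(\ell\sqrt n)}\,\Pi.
\end{equation}

We first show that $R$ is almost all of $R_{a,b}$. Let $k=\lceil n^{2/3}\rceil$. The tuples in $C^b$ with at least $k$ entries outside $C'$ have density at most $\binom bk\varepsilon^k\leq t^{-k}$. By \eqref{event}, they account for $o(\Pi)$ elements of $S$.

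For the other $X$, there are $n^{O(k)}$ possibilities for the restrictions $Xc_j|_U$. These restrictions and the rows $r_iX\in R$ determine the columns $Xc_j$. The rows also determine $\overline X$ up to $n^{O(\ell)}$ possibilities. Hence $|S|\leq t^{o(n)}|R|^a+o(\Pi)$. By \eqref{lower}, $|R|=(1-o(1))|R_{a,b}|$.

Let $e_1,\ldots,e_a$ be the standard basis of $K^a$. Call an index $i$ \emph{full} if $(e_i,y)\in R$ for more than $(1-t^{-2})t^b$ vectors $y$. We have just seen that all but $o(n)$ indices are full.

Let $c\in C\setminus C'$, and let $i$ be full. Apply Lemma~\ref{dictator} to the non-constant function $y\mapsto(e_i,y)c$. We find that
\begin{equation}\label{outside}
c|_U=\lambda c_j|_U\ \text{for some } j \text{ and } \lambda\in\mu,\qquad (e_i,0)c=0\ \text{for all full } i.
\end{equation}
The cube bound now gives $|C\setminus C'|\leq t^{o(n)}$.

We claim that only $o(\Pi)$ elements $X\in S$ satisfy $UX\neq0$. For such an element, either some $Xc_j$ lies outside $C'$, or $U\overline X\neq0$. The first kind is covered by \eqref{event} with $\pi=t^{-a+o(n)}$.

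Suppose that $U\overline X\neq0$. The $c\in U^\perp$ with $UXc=0$ form a proper subspace, which contains at most $t^{a-1}$ elements of $C'$. More than $t^{a-1}$ elements of $C'$ remain, and by the cube bound they span $U^\perp$. For each of them, $Xc\in C\setminus C'$. So \eqref{outside} shows that $(e_i,0)\overline X=0$ for all full $i$.

Together with Lemma~\ref{cube}(4), this shows that $\overline X$ vanishes on one of $n^{O(\ell)}$ subspaces of codimension $o(n)$ in $V$. There are therefore only $n^{o(n)}$ possibilities for $\overline X$. The number of such $X$ is at most $n^{o(n)}|C|^b=o(\Pi)$, which proves the claim.

An element with $UX=0$ is determined by its rows $r_iX$. Thus $|S|\leq|R|^a+o(\Pi)$. Suppose that some index is not full. Since $R$ is closed under $\mu$, it then omits at least $wt^{b-2}$ points of $R_{a,b}$. Consequently
\[\frac{|S|}{\Pi}\leq\Bigl(1-\frac{w}{t^2(wa+1)}\Bigr)^a+o(1)=\exp(-t^{-2})+o(1).\]
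This contradicts \eqref{lower}, because $\exp(-t^{-2})<1-\frac1{2t^2}$.

So every index is full. By \eqref{outside}, each element of $C\setminus C'$ is $\lambda c_j$ with $\lambda\in\mu$. Each $c\in C'$ is the functional $(x,y)\mapsto\sum x_i(r_ic)$, where $r_ic\in T$. In both cases $R_{a,b}\,c\subseteq T$. Hence $\widetilde R=R_{a,b}$.
\end{proof}

We can now prove the classification. By Lemma~\ref{cyclotomic}, it applies to $\Q$ and to every cyclotomic field.

\begin{Thm}\label{main}
Let $K$ be a number field satisfying \eqref{star}. There is $n_0=n_0(K)$ such that, for $n\geq n_0$, every finite completely reducible semigroup $S\subseteq M_n(K)$ has the following properties.
\begin{enumerate}
\item $|S|\leq f(n)=\max_{a+b=n}\bigl((wa+1)^a+wab\bigr)\bigl((w+1)^a+wb\bigr)^b$.
\item Equality holds if and only if $S$ or its transpose is conjugate to $\M_{a,b}$ for a pair $(a,b)$ attaining the maximum.
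\item If $|S|\geq\bigl(1-\frac1{2t^2}\bigr)f(n)$, then $S$ or its transpose is conjugate to a subsemigroup of some $\M_{a,b}$.
\end{enumerate}
\end{Thm}
\begin{proof}
It is enough to prove (3). Suppose first that $S$ is irreducible, and adjoin the identity matrix. By Corollary~\ref{rankone}, the idempotent $e$ of Fact~\ref{apex} has rank one. Write $e=cr$, with $c$ a column and $r$ a row. Then $eSe\subseteq Te$, that is, $rSc\subseteq T$. By irreducibility, $R=TrS$ and $C=TSc$ form a frame, and Proposition~\ref{framed} applies. This proves the theorem for irreducible semigroups.

It remains to show that a reducible, completely reducible $S$ is not near-extremal. Such an $S$ embeds in the product of its irreducible constituents. A constituent of degree $m$ has at most $t^{m^2}$ elements by Lemma~\ref{cosets} and \eqref{star}. It has at most $f(m)$ elements if $m$ is large.

Since $\log|\M_{a,b}|=ab+O(m\log m)$ for $a+b=m$, a maximizing pair has $a\geq m/3$ when $m$ is large. Also $|\M_{a,b+1}|\geq t^a|\M_{a,b}|$. Hence $f(m+1)\geq t^{m/3}f(m)$ for large $m$.

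Let the largest constituent have degree $n-k$, where $k\geq1$. If $k\leq n/5$, then
\[|S|\leq f(n-k)\,t^{k^2}\leq f(n)\,t^{k^2-k(n-k)/3}\leq f(n)\,t^{-n/15}.\]
If $k>n/5$, then the degrees $m_i$ of the constituents are all less than $4n/5$. So
\[\log|S|\leq\sum m_i^2/4+O(n\ell)\leq n^2/5+O(n\ell).\]
In both cases $S$ is not near-extremal for large $n$.
\end{proof}

Let us comment on the hypotheses. Complete reducibility cannot be omitted, since there are arbitrarily large finite semigroups of strictly upper triangular $2\times2$ matrices. Nor can the condition on $n$ be omitted. The full transformation monoid on three points acts irreducibly on the plane of rational vectors with coordinate sum zero. Together with $-1$, it generates a monoid of order $12+18+1=31$, whereas $f(2)=25$ over $\Q$.

Some condition on the field is also necessary. Let $G\subset GL_d(K)$ be a finite group, and consider block rows and block columns with $2m$ blocks from $G\cup\{0\}$. Let $R$ consist of the block rows that are supported in the last $m$ positions or have a single non-zero block. Let $C$ consist of the block columns that are supported in the first $m$ positions or have a single non-zero block. Take all products $cr$ with $c\in C$ and $r\in R$, together with all block matrices over $G\cup\{0\}$ supported in the upper right $m\times m$ corner. They form a semigroup with at least $(1+|G|)^{m^2}$ elements. It is completely reducible, because it spans a full matrix algebra over the span of $G$. For $G=\{\pm1\}$ this gives the lower bound of~\cite{KR} in even degree.

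We may pad these examples with zeros, and apply Proposition~\ref{asymptotic} to each constituent for the upper bound. It follows that, over an arbitrary number field, the largest finite completely reducible subsemigroup of $M_n(K)$ has order
\[\beta_K^{\,n^2/4+o(n^2)},\qquad\text{where }\beta_K=\max_{d\geq1}\bigl(1+g_K(d)\bigr)^{1/d^2}.\]
Thus Theorem~\ref{main} fails whenever an inequality in \eqref{star} is strictly reversed. This happens for $K=\Q(\cos(2\pi/N))$ with $N\geq41$, where $t=3$ and $GL_2(K)$ contains a dihedral group of order $2N$.

We close with two applications. The first removes the reference to a field of definition.

\begin{Cor}
Let $w$ be even, and let $n$ be large in terms of $w$. Let $\varphi$ be an irreducible complex representation of degree $n$ of a finite semigroup $S$. Suppose that the maximal subgroup at the apex of $\varphi$ has exponent dividing $w$. Then
\[|\varphi(S)|\leq\max_{a+b=n}\bigl((wa+1)^a+wab\bigr)\bigl((w+1)^a+wb\bigr)^b,\]
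and this bound is attained.
\end{Cor}
\begin{proof}
Let $K$ be the field generated by the $w$th roots of unity. It contains exactly $w$ roots of unity. Let $e$ be an idempotent in the apex, with maximal subgroup $G$. By Brauer's theorem~\cite[\S12.3]{Serre}, the simple $\mathbb CG$-module corresponding to $\varphi$ is defined over $K$.

By~\cite[Theorem~7]{GMS}, the module affording $\varphi$ is the induced module divided by the subspace of vectors annihilated by $Se$. This construction commutes with extension of scalars. So $\varphi$ is defined over $K$, and Theorem~\ref{main} applies. The bound is attained by some $\M_{a,b}$, whose maximal subgroup at the apex is $\mu$.
\end{proof}

The second application needs no hypothesis on invariant subspaces.

\begin{Cor}
For large $n$, the largest multiplicatively closed set of $n\times n$ matrices with entries in $\{0,1,-1\}$ has exactly
\[\max_{a+b=n}\bigl((2a+1)^a+2ab\bigr)\bigl(3^a+2b\bigr)^b\]
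elements.
\end{Cor}
\begin{proof}
Take $K=\Q$, and adjoin the identity matrix to the given set. The multiples by $0,\pm1$ of the rows and of the columns of its members form a frame. Proposition~\ref{framed} therefore gives the upper bound, and a suitable $\M_{a,b}$ attains it.
\end{proof}

\end{document}
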